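\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Trs}{\ensuremath{\textnormal{\textsc{Trs}}_0}}
\newcommand{\EXP}{\ensuremath{\mathsf{EXP}}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\Wone}{\ensuremath{\mathsf{W}[1]}}
\newcommand{\up}{\langle\uparrow\rangle}
\newcommand{\dn}{\langle\downarrow\rangle}
\newcommand{\ups}{\langle\uparrow^*\rangle}
\newcommand{\dns}{\langle\downarrow^*\rangle}
\newcommand{\addclass}[1]{\mathtt{AddClass}(#1)}
\newcommand{\addchild}[1]{\mathtt{AddChild}(#1)}
\newcommand{\removeclass}[1]{\mathtt{RemoveClass}(#1)}
\newcommand{\removenode}{\mathtt{RemoveNode}}
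\newcommand{\tp}{\mathrm{tp}}
\newcommand{\fits}{\mathrel{\triangleright}}

\title{The Complexity of Detecting Redundant CSS Rules:\\ A Colouring Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A CSS rule can be deleted from an HTML5 application if its selector matches
nothing in any document that the application's scripts can produce. Hague, Lin
and Ong modelled scripts by tree-rewrite systems with positive guards, and
proved that the resulting ``redundancy problem'' is \EXP-complete. Their upper
bound is a chain of reductions ending in symbolic pushdown systems, and their
lower bound uses alternating Turing machines. We give a short proof of both
bounds from the definitions. For the upper bound, we show that a guard is
redundant exactly when the initial tree has a certain kind of colouring by sets
of subformulas. The argument applies directly to arbitrary positive guards and
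to all four rewrite operations. For the lower bound, three rule schemes fill in
the computation table of a deterministic Turing machine. The same ideas recover
the results of Hague, Lin and Ong for trees of bounded height.
\end{abstract}

\section{Introduction}

Style sheets tend to outlive the page elements they were written for, and so
they accumulate rules that never apply. Such rules cannot be recognised from the
initial document alone, because scripts insert nodes and change their classes
while the application runs. To delete a rule safely, one needs a proof that its
selector fails on every reachable document, and there are usually infinitely
many of these.

Hague, Lin and Ong~\cite{HLO} turned this into a question about tree rewriting.
In their model \Trs, a rule tests a node with a negation-free modal formula, and
then adds or removes classes or nodes. Their main theorem is that redundancy in
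this model is \EXP-complete.

\paragraph{The existing proof.}
The upper bound of~\cite{HLO} has five stages. A monotonicity property of tree
embeddings is used to discard the removal operations. The guards are put in a
normal form. A saturation procedure reduces the problem to initial trees with
one node. A symbolic pushdown system then simulates the rewriting of such a tree
in depth-first order, which is the most technical stage. Finally, an algorithm
for pushdown reachability is invoked. Including the appendix, this takes nine
lemmas. The lower bound simulates alternating machines, and so rests on the
theorem that alternating polynomial space equals \EXP~\cite{CKS}.

\paragraph{Contributions.}
We prove the same theorem with none of these five stages and without
alternation. The upper bound consists of two short lemmas and an elimination
loop. Call the set of relevant subformulas true at a node its \emph{type}, and
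call the node \emph{stable} if no further additions to the tree can change its
type. Additions only enlarge types, so every node can be made stable. Our main
observation is that the types of stable nodes already describe an inductive
invariant of the rewrite system. To verify this, one fires a rule at a stable
node and notes that its type has not changed. For the lower bound, we let two
unconditional rules grow a binary tree, and regard the last bits on the path to
a node as the address of an entry in a computation table.

We do not reprove the reduction to symbolic pushdown systems. The theorem no
longer needs it, but it retains its value as the basis of the tool
in~\cite{HLO}.

\paragraph{Connection with existing works on modal and description logics.}
Our elimination loop is Pratt's type elimination for dynamic logic~\cite{Pratt},
and our closed sets of colours are analogous to the ``demos'' of Kaminski,
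Schneider and Smolka~\cite{KSS}. We need less than those procedures do. A colour
only bounds a type from above, so its modal formulas need no witnesses, and
there are no eventualities to check for the ancestor and descendant modalities.
Our local conditions on colours are the usual ones, and also underlie the normal
form in~\cite{HLO}.

We know of no other published proof of the theorem. One could be assembled from
results on the description logic $\mathcal{ELI}$~\cite{BBL,BHLS} or on guarded
existential rules~\cite{CGK,AB}, which are close relatives of \Trs. That route
would discard the removal operations, normalise the guards, and relate rewriting
to logical entailment through the chase, a possibly infinite limit structure. It
would then call a decision procedure with a correctness proof of its own. Stable
nodes play the part of the elements of the chase, but they live in finite
reachable trees. This is what allows one lemma to link the rewrite system
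directly to the elimination loop.

The ingredients of the lower bound are also classical. Evaluating a computation
table recursively from binary addresses is how Chandra, Kozen and
Stockmeyer~\cite{CKS} simulate time by alternating space; we let the rewrite
rules perform this recursion themselves. Binary numbers are read off branches in
the \PSPACE-hardness proof of~\cite{HLO}, and trading propositional letters for
modal depth is a familiar device in modal logic (e.g.\ see~\cite{Halpern}).

\paragraph{Organisation.}
Section~\ref{sec:model} recalls the model and states the results.
Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two halves of the main
theorem, and Section~\ref{sec:conc} concludes. Trees of bounded height are
treated in the appendix.

\paragraph{Notes on computational complexity.}
By \EXP{} we mean deterministic time $2^{n^{O(1)}}$. The proof of the main
theorem uses no cited result. The appendix uses two: deciding the truth of
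quantified boolean formulas in prenex form is \PSPACE-hard (e.g.\
see~\cite{Sipser}), and deciding whether a graph has a clique of size $k$ is
\Wone-hard with parameter $k$~\cite{DF}.

\section{The tree-rewriting model}
\label{sec:model}

The definitions in this section are those of~\cite{HLO}.

\subsection{Notations for trees}

Let $\K$ be a finite set of \emph{classes}. Our trees are finite, rooted and
unordered, and each node $v$ has a label $\lambda(v)\subseteq\K$. The
\emph{level} $|v|$ of $v$ is its distance from the root, and the \emph{height}
of a tree is the largest level of its nodes.

\subsection{The formal model}

The (positive) \emph{guards} are given by
\[
  g ::= \top \mid c \mid g\wedge g \mid g\vee g \mid
        \up g \mid \dn g \mid \ups g \mid \dns g \qquad (c\in\K).
\]
A class $c$ holds at $v$ if $c\in\lambda(v)$, and $\top,\wedge,\vee$ have their
usual meaning. The guards $\up g$, $\dn g$, $\ups g$ and $\dns g$ hold at $v$ if
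$g$ holds at, respectively, the parent, some child, some ancestor and some
descendant of $v$. Here $v$ counts as its own ancestor and descendant, and
$\up g$ fails at the root. A guard is \emph{matched} in a tree if it holds at
some node.

A \emph{rewrite system} $\R\in\Trs$ is a finite set of rules $(g,\chi)$. Such a
rule may be fired at any node $v$ where the guard $g$ holds. Its effect is
determined by the operation $\chi$, which is one of the following, with
$B\subseteq\K$:
\begin{itemize}
\item $\addclass{B}$ replaces $\lambda(v)$ by $\lambda(v)\cup B$;
\item $\addchild{B}$ gives $v$ a new child with label $B$;
\item $\removeclass{B}$ replaces $\lambda(v)$ by $\lambda(v)\setminus B$;
\item $\removenode$ deletes $v$ and its descendants, and is not available at the
      root.
\end{itemize}
We call rules and steps of the first two kinds \emph{additive}.

\paragraph{The redundancy problem.}
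Given $\R$ and an initial tree $T_0$, a tree is \emph{reachable} if it results
from $T_0$ by finitely many steps. A guard is \emph{redundant} if it is matched
in no reachable tree. The \emph{redundancy problem} takes $\R$, $T_0$ and a
finite set $S$ of guards, and asks for the redundant members of $S$. Its
decision version asks whether there are none. In the \emph{$k$-redundancy
problem}, only steps between trees of height at most $k$ are allowed.

\subsection{Summary of technical results}

Both theorems below are due to Hague, Lin and Ong. The first is the main one.

\begin{theorem}\label{th:exp}
The redundancy problem for \Trs{} is \EXP-complete.
\end{theorem}

The second follows from the same arguments with a little extra work, which we
carry out in the appendix. Here and below, $n$ is the size of the input.

\begin{theorem}\label{th:bounded}
The $k$-redundancy problem for \Trs{} is \PSPACE-complete when $k$ is given in
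unary. It is solvable in time $n^{O(k)}$ for $k\geq 1$, and it is \Wone-hard
with parameter $k$.
\end{theorem}

\section{The algorithm}
\label{sec:upper}

In this section we prove the upper bound of Theorem~\ref{th:exp}. The guards in
$S$ can be treated one at a time, so fix $\R$, $T_0$ and a single guard $s$. Let
$\Phi$ consist of the classes together with all subformulas of $s$ and of the
guards in $\R$. The \emph{type} $\tp_T(v)$ of a node $v$ in a tree $T$ is the
set of guards in $\Phi$ that hold at $v$.

\paragraph{High-level idea.}
We certify that $s$ is redundant by giving each node a ``colour'': a set of
guards that omits $s$ and includes everything in $\Phi$ that may ever hold at
the node. A node keeps its colour while the tree is rewritten. We therefore only
need a supply of colours from which every new child can be coloured too.

\subsection{Colours}

\begin{convention}
In \textup{(C1)}, \textup{(F1)} and \textup{(F2)} below, a guard is required to
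belong to a set only if that guard is in $\Phi$.
\end{convention}

A \emph{colour} is a set $X\subseteq\Phi$ such that:
\begin{description}
\item[(C1)] $\top\in X$; if $g,h\in X$ then $g\wedge h\in X$; and if $g\in X$
  then $g\vee h$, $h\vee g$, $\ups g$ and $\dns g$ are in $X$.
\item[(C2)] If $(g,\addclass{B})\in\R$ and $g\in X$, then $B\subseteq X$.
\item[(C3)] $s\notin X$.
\end{description}
For $X,Y\subseteq\Phi$ we write $X\fits Y$, read ``$Y$ fits below $X$'', if:
\begin{description}
\item[(F1)] $g\in Y$ implies $\dn g\in X$, and $\dns g\in Y$ implies
  $\dns g\in X$.
\item[(F2)] $g\in X$ implies $\up g\in Y$, and $\ups g\in X$ implies
  $\ups g\in Y$.
\end{description}
By the meaning of the guards, every type satisfies (C1), and in every tree the
type of a child fits below the type of its parent.

Let $Z$ be a set of colours. A \emph{$Z$-colouring} of a tree gives each node
$v$ a colour $\kappa(v)\in Z$ such that $\lambda(v)\subseteq\kappa(v)$, and
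$\kappa(v)\fits\kappa(u)$ for each child $u$ of $v$. We say that $Z$
\emph{supports} a colour $X$ if
\begin{quote}
for each $(g,\addchild{B})\in\R$ with $g\in X$, there is $Y\in Z$ with
$B\subseteq Y$ and $X\fits Y$.
\end{quote}
The set $Z$ is \emph{closed} if it supports all of its members.

\paragraph{Example.}
Let $T_0$ be a single node with class $\mathtt{list}$, and take the rules
\[
  (\mathtt{list},\addchild{\{\mathtt{item}\}}),\quad
  (\dn\mathtt{item},\addclass{\{\mathtt{used}\}}),\quad
  (\mathtt{item},\removenode).
\]
For $s=\mathtt{item}\wedge\mathtt{used}$, the colours
$\{\mathtt{list},\dn\mathtt{item},\mathtt{used}\}$ and $\{\mathtt{item}\}$ form
a closed set, and the first of them colours $T_0$. By Lemma~\ref{lm:main} below,
this proves that $s$ is redundant.

\subsection{Redundancy $\rightarrow$ colourability}

We first check that colours bound types from above.

\begin{lemma}\label{lm:bound}
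If $\kappa$ is a $Z$-colouring of $T$, then $\tp_T(v)\subseteq\kappa(v)$ for
every node $v$.
\end{lemma}

\begin{proof}
We show by induction on a guard in $\Phi$ that it belongs to the colour of each
node $v$ where it holds. For classes use $\lambda(v)\subseteq\kappa(v)$, for
$\top,\wedge,\vee$ use (C1), and for $\dn$ and $\up$ use (F1) and (F2). If
$\dns g$ holds at $v$, then $g$ holds at some descendant $u$. So $g\in\kappa(u)$
by induction, $\dns g\in\kappa(u)$ by (C1), and (F1) carries $\dns g$ along the
path from $u$ to $v$. The case of $\ups g$ is symmetric, using (F2).
\end{proof}

The next lemma is the core of the proof.

\begin{lemma}\label{lm:main}
The guard $s$ is redundant iff $T_0$ has a $Z$-colouring for some closed set $Z$.
\end{lemma}

\begin{proof}
\emph{Soundness} ($\Leftarrow$).
By Lemma~\ref{lm:bound} and (C3), $s$ is not matched in any tree that has a
$Z$-colouring. So it suffices to show that each step preserves
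$Z$-colourability. Suppose that $(g,\chi)$ is fired at a node $v$ of a tree with
a $Z$-colouring $\kappa$. Then $g\in\kappa(v)$ by Lemma~\ref{lm:bound}.
\begin{itemize}
\item If $\chi=\addclass{B}$, then $B\subseteq\kappa(v)$ by (C2), and $\kappa$
      is still a $Z$-colouring.
\item If $\chi=\addchild{B}$, then $Z$ contains a suitable colour for the new
      child, since it supports $\kappa(v)$.
\item If $\chi$ is a removal, the remaining nodes keep their colours.
\end{itemize}

\emph{Completeness} ($\Rightarrow$).
An additive step keeps all nodes, edges and classes. As guards contain no
negation, it can only enlarge the type of a node. Call $v$ \emph{stable} in $T$
if no sequence of additive steps from $T$ changes the type of $v$. A stable node
remains stable after additive steps. Moreover, any node $v$ can be made stable
by additive steps: among the trees obtainable by such steps, choose one in which
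the type of $v$ is largest.

Suppose that $s$ is redundant, and let
\[
  Z := \{\,\tp_T(v) : T \text{ is reachable and } v \text{ is stable in } T\,\}.
\]
We claim that $Z$ is a closed set of colours. Take $X=\tp_T(v)$ with $T$
reachable and $v$ stable in $T$. Then $X$ satisfies (C1) because it is a type,
and (C3) because $s$ is redundant. Consider an additive rule $(g,\chi)$ with
$g\in X$, and fire it at $v$.
\begin{itemize}
\item If $\chi=\addclass{B}$, then $v$ now has all classes in $B$, while its
      type is still $X$. So $B\subseteq X$, which gives (C2).
\item If $\chi=\addchild{B}$, go on to make the new child stable. Its type $Y$
      then belongs to $Z$ and includes $B$. The type of $v$ is still $X$, so
      $X\fits Y$. Hence $Z$ supports $X$.
\end{itemize}
This proves the claim. Finally, starting from $T_0$, make the nodes of $T_0$
stable one after another. Their types in the resulting tree form a $Z$-colouring
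of $T_0$.
\end{proof}

\subsection{Deciding colourability}
\label{sec:elim}

Let $E_0$ be the set of all colours, and let $E_{i+1}$ be the set of colours
supported by $E_i$. A colour supported by a set is supported by every larger
set. By induction, therefore, $E_0\supseteq E_1\supseteq\cdots$, and every
closed set is contained in every $E_i$. After at most $2^{|\Phi|}$ rounds the
sequence becomes constant, and its final value $E$ is the largest closed set. By
Lemma~\ref{lm:main}, $s$ is redundant iff $T_0$ has an $E$-colouring.

To test this, compute from the leaves of $T_0$ upwards the sets
\[
  A(v) := \{\, X\in E : \lambda(v)\subseteq X, \text{ and each child $u$ of $v$
  has some } Y\in A(u) \text{ with } X\fits Y \,\}.
\]
These are the colours that $v$ can take in an $E$-colouring of its subtree, so
$T_0$ has an $E$-colouring iff the set at the root is nonempty. The whole
computation takes time $2^{O(|\Phi|)}n^{O(1)}$, and $|\Phi|\leq n$. This proves
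the upper bound of Theorem~\ref{th:exp}.

\section{The lower bound}
\label{sec:lower}

In this section we reduce an arbitrary language in \EXP{} to the redundancy
problem in polynomial time.

\subsection{Reading bits off a branch}
\label{sec:bits}

Let $T_0$ be a single node with the empty label, and take the rules
\begin{equation}
  (\top,\addchild{\{b\}}) \qquad\text{for } b\in\{\mathtt{0},\mathtt{1}\}.
  \tag{R1}
\end{equation}
All further rules will only add classes other than $\mathtt{0}$ and
$\mathtt{1}$. Thus each node except the root carries exactly one bit, and the
path from the root to a node $v$ spells a word $\omega(v)$ that never changes.

Given a boolean formula $\varphi(x_1,\ldots,x_r)$, define a guard $[\varphi]$ as
follows. Push all negations down to the variables, replace the literal $x_i$ by
$\up^{r-i}\mathtt{1}$ and the literal $\neg x_i$ by $\up^{r-i}\mathtt{0}$, and
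add the conjunct $\up^r\top$. (Exponents denote repetition.) This guard is
positive, has polynomial size, and
\begin{equation}\label{eq:read}
  [\varphi] \text{ holds at } v \iff
  |v|\geq r \text{ and the last $r$ bits of $\omega(v)$ satisfy } \varphi .
\end{equation}

\subsection{Turing machines $\rightarrow$ redundancy}

Let $\M$ be a deterministic one-tape machine that halts on each input $w$ within
$\tau=2^{q(|w|)}$ steps, for a polynomial $q$. Given $w$, let $N=2^m$ be the
least power of two with $N\geq|w|+2\tau+3$. Then $m$ is polynomially bounded in
$|w|$, and the computation on $w$ is unaffected if we make the tape a circle of
$N$ cells. We let the halting configuration repeat.

For $0\leq t,p<N$, let $C(t,p)$ be the symbol in cell $p$ at time $t$, paired
with the control state if the head is there. These entries come from a finite
set $\Gamma$, which we take to be disjoint from $\{\mathtt{0},\mathtt{1}\}$. As
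the head moves by at most one cell per step, there is a function
$F:\Gamma^3\to\Gamma$, depending only on $\M$, such that
\begin{equation}\label{eq:table}
  C(t,p)=F\bigl(C(t-1,p-1),\,C(t-1,p),\,C(t-1,p+1)\bigr) \qquad (t\geq 1),
\end{equation}
with positions taken modulo $N$.

Writing each number with $m$ bits, we express the following conditions by
boolean formulas in $2m$ and $4m$ variables respectively:
\[
\begin{array}{lll}
  \mathit{init}_a(t,p): & t=0 \text{ and } C(0,p)=a & (a\in\Gamma),\\[2pt]
  \mathit{step}_e(t,p,t',p'): & t'=t-1 \text{ and } p'\equiv p+e \pmod N
      & (e\in\{-1,0,1\}).
\end{array}
\]
These formulas can be written down in polynomial time. For the first, row $0$ is
blank apart from at most $|w|+1$ entries, which can be listed. For the second,
$y\equiv x+1 \pmod N$ says that $x$ and $y$ differ in a bit exactly when all
less significant bits of $x$ are $1$; and $t'=t-1$ says that $t\neq0$ and
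$t\equiv t'+1 \pmod N$.

Our system has the classes $\{\mathtt{0},\mathtt{1}\}\cup\Gamma$. Its rules are
(R1) and, for all $a,a_{-1},a_0,a_1\in\Gamma$,
\begin{gather}
  \bigl([\mathit{init}_a],\ \addclass{\{a\}}\bigr), \tag{R2}\\
  \Bigl(\,\bigwedge_{e=-1}^{1}\dn^{2m}\bigl([\mathit{step}_e]\wedge a_e\bigr),\
        \addclass{\{F(a_{-1},a_0,a_1)\}}\Bigr). \tag{R3}
\end{gather}

\begin{lemma}\label{lm:table}
A class $a\in\Gamma$ is matched in some reachable tree iff $a$ occurs in the
table $C$.
\end{lemma}

\begin{proof}
The \emph{address} of a node $v$ with $|v|\geq2m$ is the pair $(t,p)$ spelled by
the last $2m$ bits of $\omega(v)$. By~\eqref{eq:read}, the guard of (R3) holds
at $v$ iff $v$ has an address $(t,p)$ with $t\geq1$ and, for each $e$, some
descendant $2m$ levels below $v$ has address $(t-1,p+e)$ and class $a_e$.

($\Rightarrow$) In a reachable tree, every node with a class $a\in\Gamma$ has an
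address $(t,p)$ with $C(t,p)=a$. Indeed, this is true of $T_0$, and it is
preserved by (R1) trivially, by (R2) by the definition of $\mathit{init}_a$, and
by (R3) because of~\eqref{eq:table}.

($\Leftarrow$) Rule (R1) can create a node with any address. We show by
induction on $t$ that, in any reachable tree, a node $v$ with address $(t,p)$
can be given the class $C(t,p)$ by further steps. If $t=0$, fire (R2). Otherwise
use (R1) to grow three paths of length $2m$ below $v$, spelling $(t-1,p+e)$ for
$e=-1,0,1$. By induction, their endpoints can in turn be given the classes
$C(t-1,p+e)$. Nothing is ever removed, so (R3) can now be fired at $v$, and
by~\eqref{eq:table} it adds $C(t,p)$.
\end{proof}

Let $s$ be the disjunction of the members of $\Gamma$ that contain the accepting
state. By Lemma~\ref{lm:table}, $\M$ accepts $w$ iff $s$ is not redundant.
Taking $S=\{s\}$ completes the reduction, and with it the proof of
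Theorem~\ref{th:exp}.

\begin{remark}
The set of classes and the number of rules depend only on $\M$. Choosing $\M$ to
decide an \EXP-complete language shows that the problem remains \EXP-hard when
both are fixed. The reduction in~\cite{HLO} makes the opposite trade: its guards
have constant modal depth, while its classes and rules grow in number with the
input.
\end{remark}

\section{Conclusion and Future Work}
\label{sec:conc}

We have proved that redundancy for \Trs{} is \EXP-complete by working with the
rewrite system as it is given. The proof also shows that each redundant guard
has a certificate, namely a closed set of colours and a colouring of the initial
document, which can be checked by local tests. Our algorithm lists all colours,
and we do not suggest that it competes in practice with the symbolic tool
of~\cite{HLO}. It would be interesting to know whether real style sheets admit
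small certificates, and whether the sets $E_i$ can be computed efficiently with
binary decision diagrams.

\appendix

\section{Proof of the upper bounds in Theorem~\ref{th:bounded}}

We may assume that $T_0$ has height at most $k$, since otherwise no step is
allowed and it suffices to evaluate $s$ on $T_0$. Bounding the height by $k$
then amounts to stopping the loop of Section~\ref{sec:elim} after $k$ rounds.

\begin{lemma}\label{lm:bounded}
The guard $s$ is $k$-redundant iff $T_0$ has an $E_0$-colouring $\kappa$ with
$\kappa(v)\in E_{k-|v|}$ for every node $v$.
\end{lemma}

\begin{proof}
We follow the proof of Lemma~\ref{lm:main}, allowing only steps within height
$k$, both for reachability and for stability.

($\Leftarrow$) Each step preserves the existence of such a colouring. The only
new point is that a child is added to $v$ only if $|v|<k$, and then $\kappa(v)$
is supported by $E_{k-|v|-1}$.

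($\Rightarrow$) Let $Z_j$ be the set of types of stable nodes at level $j$ of
reachable trees. As before, these types are colours, and $Z_{j+1}$ supports
every member of $Z_j$ when $j<k$. Hence $Z_j\subseteq E_{k-j}$ by downward
induction on $j$. Making the nodes of $T_0$ stable gives the colouring.
\end{proof}

\paragraph{Polynomial space.}
Membership in $E_i$ can be decided from its definition by a recursion of depth
$i$, which stores one rule and one candidate colour per call. With $k$ in unary,
we can therefore try all assignments of colours to the nodes of $T_0$, and test
the condition of Lemma~\ref{lm:bounded}, in polynomial space.

\paragraph{Time $n^{O(k)}$.}
Starting from $T_0$, fire additive rules within height $k$ for as long as
possible, but never fire the same rule twice at the same node. Each node gains
at most $|\R|$ children. So the process ends, in time $n^{O(k)}$, with a tree
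$T$ of at most $|T_0|(|\R|+1)^k$ nodes.

If $s$ is matched in $T$, then it is not $k$-redundant. Suppose that it is not
matched. Every additive rule that is enabled at a node of $T$, and permitted by
the height bound, has been fired there. So all types in $T$ are colours, and the
type of each node of level less than $k$ is supported by the types of its
children. Downward induction on the level gives $\tp_T(v)\in E_{k-|v|}$.
Restricting $\tp_T$ to $T_0$ and applying Lemma~\ref{lm:bounded}, we find that
$s$ is $k$-redundant.

\section{Proof of the lower bounds in Theorem~\ref{th:bounded}}

In both reductions, $T_0$ is a single node with the empty label.

\paragraph{\PSPACE-hardness.}
We evaluate a formula $Q_1x_1\cdots Q_kx_k\,\varphi(x_1,\ldots,x_k)$ on its tree
of assignments, in the manner of Ladner~\cite{Ladner}. Take the height bound
$k$, new classes $c_0,\ldots,c_k$, the rules (R1), the rule
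$([\varphi],\addclass{\{c_k\}})$, and the rules
\[
  \bigl(\dn(\mathtt{0}\wedge c_i)\circ_i\dn(\mathtt{1}\wedge c_i),\
  \addclass{\{c_{i-1}\}}\bigr) \qquad (1\leq i\leq k),
\]
where $\circ_i$ is $\wedge$ if $Q_i=\forall$ and $\vee$ if $Q_i=\exists$.
By~\eqref{eq:read}, $[\varphi]$ can hold only at level $k$. Downward induction
on $i$ now shows that a node $v$ can acquire $c_i$ iff $|v|=i$ and the
assignment $\omega(v)$ satisfies $Q_{i+1}x_{i+1}\cdots Q_kx_k\,\varphi$. So the
given formula is true iff $c_0$ is not $k$-redundant.

\paragraph{\Wone-hardness.}
Let $G$ be a simple graph with at least one edge, and let $k\geq2$. Use the
vertices of $G$ as classes, with a rule $(\top,\addchild{\{a\}})$ for each
vertex $a$. The branches of reachable trees then spell arbitrary sequences of at
most $k$ vertices. Consider the guard
\[
  \bigwedge_{0\leq i<j<k}\ \bigvee_{(a,b)}\ \bigl(\up^i a\wedge\up^j b\bigr),
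\]
where $(a,b)$ ranges over the ordered pairs of adjacent vertices. It holds at a
node iff the path to that node spells $k$ pairwise adjacent, and hence distinct,
vertices. So $G$ has a clique of size $k$ iff this guard is not $k$-redundant.
The reduction takes time polynomial in $|G|$ and $k$, and it leaves the
parameter unchanged.

\end{document}
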